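\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{informaltheorem}{Theorem}

\title[Hunter's problem in odd dimension]{Hunter's problem in odd dimension, balanced partitions, and minimal moments of gamma sums}
\author{Claude}
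\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 60E15, 26D15; Secondary 52A40.}

\begin{document}

\begin{abstract}
We determine the minimum of the complete homogeneous symmetric polynomial $h_{2k}$ on the Euclidean sphere when the number $n$ of variables is odd. This is the case not covered by Hunter's conjecture and its proof by Brazitikos and Pandis. For $k\ge2$ the minimizer is unique up to order and sign. It takes two values, with multiplicities $(n\pm1)/2$, whose ratio is given by the only positive root of an explicit polynomial. More generally, for every real $p>2$ we minimize the $p$-th absolute moment, at fixed variance, of a weighted sum of independent gamma variables, provided that no shape exceeds the sum of the others. The minimizers correspond exactly to the most balanced partitions of the shapes. We also solve the problem with zero-sum coefficients for odd $n$ and equal shapes. There the minimizer is one of two explicit vectors, and for $h_{2k}$ it jumps from one to the other exactly once, at a degree between $n+1$ and $3n+1$.
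\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complete homogeneous symmetric polynomial of degree $k$ in $n$ real variables is
\[
h_k(x_1,\dots,x_n)=\sum_{1\le i_1\le\cdots\le i_k\le n}x_{i_1}\cdots x_{i_k}.
\]
Since $2h_2(x)=\sum x_i^2+(\sum x_i)^2$, every unit vector with zero sum minimizes $h_2$ on the sphere $\mathbb S^{n-1}$. In higher even degree, Hunter \cite{Hun} proved that $h_{2k}\ge 1/(2^kk!)$ on $\mathbb S^{n-1}$. He conjectured that for even $n$ the minimum occurs when half of the coordinates equal $n^{-1/2}$ and the rest equal $-n^{-1/2}$. His theorem was refined by Baston \cite{Bas}, related to Schur-convexity by Tao \cite{Tao}, and extended to noncommuting variables by Garcia and Vol\v{c}i\v{c} \cite{GV}.

The conjecture was proved by Brazitikos and Pandis \cite[Theorem 3.2]{BP}: for even $n$,
\begin{equation}\label{eq:BP}
\min_{\mathbb S^{n-1}}h_{2k}=\binom{n/2+k-1}{k}n^{-k}.
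\end{equation}
For odd $n$ they consider this minimum only in degree four. In odd dimension there is no half-plus/half-minus vector to compare with. As we shall see, the minimizer does not have zero sum, and its coordinates can be irrational multiples of each other.

\subsection{Moments and the simplex}

If $X_1,\dots,X_n$ are independent standard exponential variables, then
\begin{equation}\label{eq:moment}
k!\,h_k(x)=\E\Big(\sum_{i=1}^n x_iX_i\Big)^k.
\end{equation}
So the problem makes sense for real exponents. Brazitikos, Tang and Tkocz \cite[Theorem~1]{BTT} extended Hunter's dimension-free bound to all $p\ge2$, and indicated in \cite[Section 4.1]{BTT} that it persists for gamma variables. They conjectured that for even $n$ the half-plus/half-minus vector remains optimal \cite[Remark 2]{BTT}.

Let $U$ be uniform on the simplex spanned by the standard basis of $\R^n$. Then $\sum x_iX_i$ is distributed as $\langle x,U\rangle$ times an independent gamma variable of shape $n$. Under the additional constraint $\sum x_i=0$ we are therefore looking for the direction in which the regular simplex has the smallest central $p$-th moment. For even $n$ and even $p$ the answer follows from \eqref{eq:BP}. For odd $n$, the case $p=4$, and the case $n=3$ with $p<6$ or $p$ an integer, are treated in \cite[Propositions 5.2 and 5.3]{BP}.

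\subsection{Main contributions}

We write $t^{[j]}$ for the number $t$ repeated $j$ times. Minimizers are always described up to a permutation and a global change of sign.

\medskip
\noindent\textbf{1. The unconstrained regime.}
We find the minimum in all the remaining dimensions and degrees.

\begin{informaltheorem}[Informal version of Corollary~\ref{cor:odd}]
Let $n=2m+1\ge3$ and $k\ge2$. The minimizer of $h_{2k}$ on $\mathbb S^{n-1}$ is unique and proportional to $(r^{[m+1]},(-1)^{[m]})$, where $r\in(\frac m{m+1},1)$ is the only positive root of an explicit polynomial.
\end{informaltheorem}

This is a special case of Theorem~\ref{thm:main}, which covers every $n\ge2$, every real $p>2$, and gamma variables with possibly different shapes, none larger than the sum of the others. The optimal coefficients split the shapes into two groups whose totals are as close as possible. The proof does not use \eqref{eq:BP}, which is recovered for equal shapes and even $n$.

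\medskip
\noindent\textbf{2. The centred regime.}
For $n=2m+1$ consider the zero-sum unit vectors
\begin{equation}\label{eq:candidates}
x^{(2)}=\frac{\big(m^{[m+1]},(-m-1)^{[m]}\big)}{\sqrt{nm(m+1)}},\qquad
x^{(3)}=\frac{\big(1^{[m]},0,(-1)^{[m]}\big)}{\sqrt{2m}}.
\end{equation}

\begin{informaltheorem}[Informal version of Theorem~\ref{thm:centred} and Corollary~\ref{cor:jump}]
Let $n\ge5$ be odd and $p>2$. Among zero-sum unit vectors, $\E|\sum x_iX_i|^p$ can be minimized only at $x^{(2)}$ or $x^{(3)}$. The first is optimal for $p<n+1$ and the second for $p\ge3n$. Along the even integers $p$ there is exactly one transition.
\end{informaltheorem}

\noindent\textbf{3. The method.}
The study of critical points through divided differences goes back to Hunter, and we use it in the probabilistic form given in \cite{BTT}. Differentiating a gamma sum by adding independent exponentials is an older device; see \cite{BDHP,SB}. Critical points were shown to take at most three values in \cite[Proposition 3.3]{BP} for even $p$, and a similar reduction for central sections of the simplex appears in \cite{AG}.

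Our additional tool is a first-order linear differential equation, satisfied by the function whose vanishing expresses the Lagrange conditions. It makes the Hessian at a critical point explicit. It also gives the sign of the derivative with respect to the multiplicities, once these are treated as real parameters. This is why gamma variables are needed even for the statements about polynomials.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} derives the differential equation and its consequences. Section~\ref{sec:free} treats the unconstrained problem and Section~\ref{sec:centred} the centred one. Two questions that we leave open are stated in Remarks~\ref{rem:dominant} and~\ref{rem:real}.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Weighted sums of gamma random variables}

Throughout, $p>2$, $q=p-2$ and $\Phi(y)=|y|^p$. We denote by $G_\alpha$ a gamma variable with density $y^{\alpha-1}e^{-y}/\Gamma(\alpha)$, and by $\cE,\cE'$ standard exponential variables. Variables appearing in the same expression are independent.

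A \emph{configuration} consists of a vector $x\in\R^d\setminus\{0\}$ and shapes $\alpha_1,\dots,\alpha_d>0$. We attach to it
\begin{gather*}
S=\sum x_iG_{\alpha_i},\qquad N=\sum\alpha_i,\qquad \mu=\sum\alpha_ix_i,\qquad \sigma^2=\sum\alpha_ix_i^2,\\
F=\E\Phi(S),\qquad R=F/\sigma^p,\qquad \lambda=pF/\sigma^2,\qquad g(t)=\E\Phi'(S+t\cE).
\end{gather*}
The distinct coordinates of $x$ are its \emph{values}. Merging equal coordinates and adding their shapes changes neither the law of $S$ nor the other quantities. The ratio $R$ is invariant under scaling and under the \emph{reflection} $x\mapsto-x$. By dominated convergence, $F$ is $C^2$ jointly in the coefficients and the shapes. It extends continuously to vanishing shapes, with $G_0=0$.

We write $g[s,t]=(g(s)-g(t))/(s-t)$ and $g[t,t]=g'(t)$. The identities behind the next lemma can be found in \cite[Lemma 7 and Section 4.1]{BTT}.

\begin{lemma}\label{lem:diff}
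We have
\[
\frac{\partial F}{\partial x_i}=\alpha_ig(x_i),\qquad
\frac{\partial g(t)}{\partial x_i}=\alpha_ig[x_i,t],\qquad
\frac{\partial F}{\partial\alpha_i}=\int_0^{x_i}g(t)\,dt .
\]
\end{lemma}

\begin{proof}
The form of the gamma density gives $\E\,G_\alpha f(G_\alpha)=\alpha\E f(G_\alpha+\cE)$. This proves the first formula and shows that $\partial g(t)/\partial x_i=\alpha_i\E\Phi''(S+x_i\cE'+t\cE)$. Put $T=S+s\cE'+t\cE$. Integration by parts in each exponential gives
\[
\E\Phi'(T)=g(t)+s\,\E\Phi''(T)=g(s)+t\,\E\Phi''(T).
\]
Hence $\E\Phi''(T)=g[s,t]$, and the second formula follows. Finally,
\[
\E\Phi(S+x_iG_\delta)-\E\Phi(S)=\delta\int_0^{x_i}\E\Phi'(S+tG_\delta+t\cE)\,dt.
\]
Divide by $\delta$ and let $\delta\downarrow0$.
\end{proof}

\subsection{A differential equation at critical points}

\begin{defn}
A configuration is \emph{stationary} if there is $\kappa\in\R$ with $g(x_i)=\lambda x_i+\kappa$ for all $i$. In this case we set
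\[
\psi(t)=\frac{g(t)-\lambda t-\kappa}{\lambda q},\qquad
\tau=\frac\mu q-\frac{(q+1)\kappa}{\lambda q}.
\]
\end{defn}

By Lemma~\ref{lem:diff}, $\partial\log R/\partial x_i=\alpha_i(g(x_i)-\lambda x_i)/F$. So critical points of $x\mapsto R$ are stationary with $\kappa=0$, and then $\tau=\mu/q$. Critical points of the restriction of $R$ to the hyperplane $\mu=0$ are also stationary.

Along a $C^1$ path of configurations, the same lemma gives, at a stationary configuration,
\begin{equation}\label{eq:transfer}
F\,\frac{\dot R}{R}=\kappa\dot\mu+\lambda q\sum_i\dot\alpha_i\int_0^{x_i}\psi(t)\,dt .
\end{equation}
In all our applications either $\kappa=0$ or $\dot\mu=0$.

Define
\[
W(u)=\prod_i|1-x_iu|^{\alpha_i},\qquad \rho(t)=|t|^{-q-1}W(1/t).
\]

\begin{lemma}\label{lem:ode}
Consider a stationary configuration with distinct coordinates.
\begin{enumerate}
\item[(i)] For every $i$ we have $(\alpha_i+1)x_i\psi'(x_i)=x_i-\tau$. If $x_i=0$, then $\tau=0$ and $\psi'(0)=-1/(q+N-\alpha_i)$.
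\item[(ii)] Away from $0$ and the points $x_i$, we have $(\rho\psi)'(t)=\rho(t)(1-\tau/t)$.
\item[(iii)] If the smallest and largest values are $-b<0<a$, then
\begin{equation}\label{eq:I}
I(q,\tau):=\int_{-1/b}^{1/a}\sgn(u)|u|^{q-1}W(u)(1-\tau u)\,du=0.
\end{equation}
\item[(iv)] There are at most three values. If there are three then, after a possible reflection, they are $-b<0\le c<a$, and either $c=\tau=0$ or $0<c<\tau<a$. In both cases
\begin{equation}\label{eq:signs}
\psi'(c)<0,\qquad \int_{-b}^c\psi>0>\int_c^a\psi .
\end{equation}
In the second case,
\begin{equation}\label{eq:J}
J(q,\tau):=\int_{1/a}^{1/c}u^{q-1}W(u)(1-\tau u)\,du=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $(x,t)$, $g(t)$ is homogeneous of degree $q+1$. Euler's identity and Lemma~\ref{lem:diff} give $tg'(t)+\sum\alpha_ix_ig[x_i,t]=(q+1)g(t)$, that is,
\begin{equation}\label{eq:ode}
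t\psi'(t)+\sum_i\alpha_ix_i\psi[x_i,t]-(q+1)\psi(t)=t-\tau .
\end{equation}
Recall that $\psi$ vanishes at every $x_i$. Putting $t=x_i$ gives the first claim of (i). If $x_i=0$, it follows that $\tau=0$. Dividing \eqref{eq:ode} by $t$ and letting $t\to0$ then gives the value of $\psi'(0)$. Part (ii) follows from \eqref{eq:ode}, because
\[
\psi[x_i,t]=\frac{\psi(t)}{t-x_i},\qquad \frac{t\rho'(t)}{\rho(t)}=-(q+1)+\sum_i\frac{\alpha_ix_i}{t-x_i}.
\]

The function $\rho\psi$ is continuous on $\R\setminus\{0\}$ and vanishes at each nonzero value. By dominated convergence it tends to $\pm\Gamma(p+1)/(\lambda q)$ as $t\to\pm\infty$. So $\rho(t)(1-\tau/t)$ has the same integral over $(a,\infty)$ as over $(-\infty,-b)$. The substitution $u=1/t$ gives (iii).

Similarly, $\rho(t)(1-\tau/t)$ has integral zero between two consecutive nonzero values of the same sign. Thus $\tau$ lies strictly between them. There is therefore at most one such pair, and by (i) there is none if $0$ is a value. This gives the description of the values in (iv), as well as \eqref{eq:J}. Part (i) gives $\psi'(c)<0$.

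By (ii), $\rho\psi$ increases from $0$ on $(-b,0)$. If $c=0$, it increases to $0$ on $(0,a)$. If $c>0$, it decreases on $(0,\tau)$, passing through $0$ at $c$, and increases to $0$ on $(\tau,a)$. Hence $\psi>0$ on $(-b,c)\setminus\{0\}$ and $\psi<0$ on $(c,a)$.
\end{proof}

Together, \eqref{eq:transfer} and \eqref{eq:signs} say that $R$ strictly decreases when a little shape is moved from the middle value to either extreme value. In the centred problem one coefficient is adjusted at the same time to keep $\mu=0$.

\subsection{Second-order conditions}

For a stationary configuration, merge equal coordinates and put
\begin{equation}\label{eq:Q}
Q(V)=\frac1q\Big(\sum_iV_i\Big)^2+\sum_id_iV_i^2,\qquad d_i=\Big(1+\frac1{\alpha_i}\Big)\psi'(x_i).
\end{equation}
By Lemma~\ref{lem:ode}(i), $d_i=(1-\tau/x_i)/\alpha_i$ whenever $x_i\ne0$.

\begin{lemma}\label{lem:hess}
Fix the shapes, and let $x$ be a local minimizer of $R$ on $\R^d\setminus\{0\}$, respectively on the hyperplane $\mu=0$. Then $Q(V)\ge0$ for all $V$, respectively for all $V$ with $\sum V_i=0$. Moreover, $\psi'\ge0$ at every value taken by two or more coordinates. In particular, the middle one of three values is taken only once.
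\end{lemma}

\begin{proof}
Let $R_0=R(x)$ and $v_i=V_i/\alpha_i$, without merging any coordinates. By Lemma~\ref{lem:diff},
\[
\partial_i\partial_jF=\alpha_i\alpha_jg[x_i,x_j]+\delta_{ij}\alpha_ig'(x_i).
\]
So the second derivative of $F-R_0\sigma^p$ in the direction $v$ is $\lambda q$ times
\begin{equation}\label{eq:second}
\frac1q\Big(\sum_iV_i\Big)^2+\sum_{i,j}\psi[x_i,x_j]V_iV_j+\sum_i\frac{\psi'(x_i)}{\alpha_i}V_i^2-\frac1{\sigma^2}\Big(\sum_ix_iV_i\Big)^2 .
\end{equation}
This is nonnegative for the admissible $V$. If $x_i=x_j$ with $i\neq j$, the choice $V=e_i-e_j$ gives $\psi'(x_i)\ge0$. The merged configuration is again a local minimizer, and for it \eqref{eq:second} equals $Q(V)-\sigma^{-2}(\sum x_iV_i)^2$. The last assertion follows from \eqref{eq:signs}.
\end{proof}

We will also use the following consequence of convexity:
\begin{equation}\label{eq:artanh}
\artanh(\theta y)\le\theta\artanh y\qquad(0\le\theta\le1,\ 0\le y<1).
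\end{equation}

\section{Hunter's Problem in Every Dimension}\label{sec:free}

For $\alpha,\beta>0$ let
\[
\varphi_{\alpha,\beta}(r)=\frac{\E|rG_\alpha-G_\beta|^p}{(\alpha r^2+\beta)^{p/2}},\qquad r>0.
\]
Proposition~\ref{prop:two} below shows that this function has exactly one critical point $r_p(\alpha,\beta)$, at which it attains its minimum $M_p(\alpha,\beta)$.

\begin{theorem}\label{thm:main}
Let $p>2$ and $n\ge2$. Let $\gamma_1,\dots,\gamma_n>0$ have sum $N$, and assume that $\max_i\gamma_i\le N/2$. Let $A$ be the largest subset sum of the $\gamma_i$ that does not exceed $N/2$. Then, for all $x\in\R^n$,
\[
\E\Big|\sum_{i=1}^nx_iG_{\gamma_i}\Big|^p\ \ge\ M_p(N-A,A)\Big(\sum_{i=1}^n\gamma_ix_i^2\Big)^{p/2}.
\]
Equality holds if and only if there are $t\in\R$ and a set $B$ with $\sum_{i\in B}\gamma_i=A$ such that $x_i=-t$ for $i\in B$ and $x_i=r_p(N-A,A)\,t$ for $i\notin B$.

If $A=N/2$, then $r_p(N-A,A)=1$. Otherwise $\frac A{N-A}<r_p(N-A,A)<1$.
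\end{theorem}

Equal shapes $\gamma$ always satisfy the hypothesis, and then $A=\lfloor n/2\rfloor\gamma$. Taking $\gamma=1$ and $p=2k$, and using \eqref{eq:moment}, we obtain the odd counterpart of \eqref{eq:BP}.

\begin{corollary}\label{cor:odd}
Let $n=2m+1\ge3$ and $k\ge2$, and put
\[
P(r)=h_{2k}\big(r^{[m+1]},(-1)^{[m]}\big)=\sum_{j=0}^{2k}\binom{m+j}{j}\binom{m+2k-j-1}{2k-j}(-r)^j .
\]
The equation
\[
\big((m+1)r^2+m\big)P'(r)=2k(m+1)\,rP(r)
\]
has exactly one positive root $r$. It lies in $(\frac m{m+1},1)$, and
\[
\min_{\mathbb S^{n-1}}h_{2k}=\frac{P(r)}{\big((m+1)r^2+m\big)^k}.
\]
The minimizers are exactly the unit vectors proportional to a permutation of $(r^{[m+1]},(-1)^{[m]})$.
\end{corollary}

\begin{remark}
For $n=3$ and $k=2$ the equation is $(1+r)(4r^3-1)=0$. Thus $r=4^{-1/3}$ and the minimum is $0.2231\ldots$. In degree four our multiplicities agree with those of \cite[Proposition 3.1]{BP}, but the ratio does not. The ratio stated there minimizes an auxiliary quotient of quadratics. For $n=3$ it corresponds to $r=2^{-1/2}$, where $h_4$ takes the larger value $0.2303\ldots$.
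\end{remark}

\begin{remark}
For $\gamma=1/2$ the theorem concerns Gaussian quadratic forms. If $Z$ is a standard Gaussian vector in $\R^n$, $n\ge2$, and $H$ is a real symmetric matrix, then
\[
\E|\langle HZ,Z\rangle|^p\ge M_p\big(\tfrac12\lceil\tfrac n2\rceil,\tfrac12\lfloor\tfrac n2\rfloor\big)\,(2\tr H^2)^{p/2},
\]
and the constant is optimal in every dimension.
\end{remark}

\subsection{Characterization of Extrema}

\begin{lemma}\label{lem:bothsigns}
For fixed shapes and $d\ge2$, every global minimizer of $R$ has coordinates of both signs.
\end{lemma}

\begin{proof}
Suppose that all coordinates are nonnegative. If two are positive, changing the sign of one of them keeps $\sigma$ and strictly decreases $|S|$ almost surely. If only one is positive, then $0$ is a value, so $\mu=q\tau=0$ by Lemma~\ref{lem:ode}(i). This is false.
\end{proof}

\begin{proposition}\label{prop:two}
The function $\varphi_{\alpha,\beta}$ has exactly one critical point in $(0,\infty)$. This point is a $C^1$ function of $(\alpha,\beta)$ and equals $1$ if $\alpha=\beta$. The corresponding value $M_p(\alpha,\beta)$ is the minimum of $R$ over all of $\R^2\setminus\{0\}$ for the shapes $\alpha,\beta$.
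\end{proposition}

\begin{proof}
By compactness and Lemma~\ref{lem:bothsigns}, the minimum of $R$ is a critical value of $\varphi_{\alpha,\beta}$. Let $x=(a,-b)$, with $a,b>0$, be any critical point of $R$. Then $q\tau=\alpha a-\beta b$. The vector $V=(b,a)$ satisfies $\sum x_iV_i=0$, and
\begin{align*}
qQ(V)&=(a+b)^2+q\Big(\frac{b^2}\alpha+\frac{a^2}\beta\Big)+(\alpha a-\beta b)\Big(\frac{a^2}{\beta b}-\frac{b^2}{\alpha a}\Big)\\
&=2ab+q\Big(\frac{b^2}\alpha+\frac{a^2}\beta\Big)+\frac{\alpha a^3}{\beta b}+\frac{\beta b^3}{\alpha a}>0 .
\end{align*}
By \eqref{eq:second}, $R$ has positive second derivative in the corresponding direction. Since $R$ is constant on rays, $\varphi_{\alpha,\beta}''(a/b)>0$. So every critical point of $\varphi_{\alpha,\beta}$ is a nondegenerate local minimum, and there can be only one. The implicit function theorem gives the $C^1$ dependence. If $\alpha=\beta$, the symmetry $r\mapsto1/r$ forces $r=1$.
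\end{proof}

Next we compare different ways of splitting a total shape $N$ into two parts. We treat the centred problem at the same time, and put
\[
M_p^0(\alpha,\beta)=\varphi_{\alpha,\beta}(\beta/\alpha).
\]
The configuration $x=(\beta,-\alpha)$ is stationary, because $R$ is constant on the line $\mu=0$.

\begin{proposition}\label{prop:mono}
If $\alpha>\beta$, then $\beta/\alpha<r_p(\alpha,\beta)<1$. For fixed $N$, both $M_p(\alpha,N-\alpha)$ and $M^0_p(\alpha,N-\alpha)$ are strictly increasing in $\alpha\in[N/2,N)$.
\end{proposition}

\begin{proof}
Let $\alpha>\beta=N-\alpha$, and let $(a,-b)$, with $a,b>0$, be the stationary configuration that defines $M_p$ or $M_p^0$. We first show that
\begin{equation}\label{eq:position}
a<b\quad\text{and}\quad\tau>0 .
\end{equation}
Identity \eqref{eq:I} reads
\[
\int_0^{1/a}u^{q-1}W(u)(1-\tau u)\,du=\int_0^{1/b}u^{q-1}W(-u)(1+\tau u)\,du,
\]
and on the common range
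\[
\tfrac12\log\frac{W(-u)}{W(u)}=\alpha\artanh(au)-\beta\artanh(bu).
\]
If $a\ge b$ and $\tau\ge0$, then $W(-u)>W(u)$ and the right integral is strictly larger. If $\alpha a\le\beta b$ and $\tau\le0$, then $a<b$ and, by \eqref{eq:artanh}, $W(-u)\le W(u)$. In that case the left integral is strictly larger. So neither situation occurs.

For $M_p$ we have $q\tau=\alpha a-\beta b$, and we obtain \eqref{eq:position} together with $\beta/\alpha<a/b<1$. For $M_p^0$ we have $\alpha a=\beta b$, and \eqref{eq:position} follows again.

By \eqref{eq:transfer}, it remains to prove that $\int_{-b}^a\psi>0$. For $0<y<1$, Lemma~\ref{lem:ode}(ii) and $\tau>0$ give
\[
\psi(ay)>-a\int_y^1\frac{\rho(az)}{\rho(ay)}\,dz,\qquad
\psi(-by)>b\int_y^1\frac{\rho(-bz)}{\rho(-by)}\,dz .
\]
The quotient $\rho(-bz)/\rho(az)$ is a constant multiple of $(1-z)^{\beta-\alpha}(1+bz/a)^\alpha(1+az/b)^{-\beta}$. Its logarithmic derivative on $(0,1)$ is
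\[
\frac{\alpha-\beta}{1-z}+\frac{\alpha}{z+a/b}-\frac\beta{z+b/a}>0 .
\]
So the integral in the bound for $\psi(-by)$ exceeds the one in the bound for $\psi(ay)$. Since $b>a$, we get $a\psi(ay)+b\psi(-by)>0$. Integration over $y\in(0,1)$ finishes the proof.
\end{proof}

Finally, we restrict the local minimizers with three values.

\begin{proposition}\label{prop:three}
Suppose that $(-b,c,a)$, with $-b<0\le c<a$, is a local minimizer of $R$ on $\R^3\setminus\{0\}$ for the shapes $\alpha_1,\alpha_2,\alpha_3$. Then $c>0$ and $\alpha_3<\alpha_2$.
\end{proposition}

\begin{proof}
In \eqref{eq:Q} we have $d_1,d_3>0>d_2$. Put $D=q+1/d_1+1/d_3$ and $V=(1/d_1,-D,1/d_3)$. Then $Q(V)=D+d_2D^2$, so Lemma~\ref{lem:hess} gives
\begin{equation}\label{eq:D}
D\le1/|d_2| .
\end{equation}
If $c=0$, Lemma~\ref{lem:ode}(i) gives $D=q+\alpha_1+\alpha_3$ and $|d_2|=(1+1/\alpha_2)/D$, contradicting \eqref{eq:D}. Hence $0<c<\tau<a$. Set
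\[
k_1=\frac b{b+\tau}<1,\qquad k_2=\frac c{\tau-c},\qquad k_3=\frac a{a-\tau}>1 .
\]
Then \eqref{eq:D} says that $q+\alpha_1k_1+\alpha_3k_3\le\alpha_2k_2$. The substitution $u=(1+s)/\tau$ turns \eqref{eq:J} into
\begin{equation}\label{eq:mean}
\int_{-1/k_3}^{1/k_2}sf(s)\,ds=0,\qquad f(s)=(1+s)^{q-1}(1+k_1s)^{\alpha_1}(1-k_2s)^{\alpha_2}(1+k_3s)^{\alpha_3}.
\end{equation}

Assume that $\alpha_2\le\alpha_3$. Then $k_2>k_3>1>k_1$. For $0<s<1/k_2$, inequality \eqref{eq:artanh} gives
\begin{align*}
\tfrac12\log\frac{f(s)}{f(-s)}&<q\artanh s+\alpha_1\artanh(k_1s)+\alpha_3\artanh(k_3s)-\alpha_2\artanh(k_2s)\\
&\le(q+\alpha_1k_1+\alpha_3k_3-\alpha_2k_2)\,\frac{\artanh(k_2s)}{k_2}\le0 .
\end{align*}
Since also $1/k_2<1/k_3$, the integral in \eqref{eq:mean} is negative, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $M=M_p(N-A,A)$. By hypothesis, every $\gamma_i$ is at most $A$. Passing to complements, we see that no subset sum lies in the open interval $(A,N-A)$.

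Let $\cK$ be the set of all $x_1\le x_2\le x_3$ and shapes $\alpha_1+\alpha_2+\alpha_3=N$ such that
\[
\sigma=1,\qquad 0\le\alpha_2\le A,\qquad \alpha_1,\alpha_3\ge\min_i\gamma_i,\qquad \alpha_1,\alpha_3\notin(A,N-A).
\]
This set is compact. It is invariant under reflection followed by reversal of the order. Call a point of $\cK$ \emph{proper} if $x_1<x_2<x_3$ and $\alpha_2>0$. We claim that $R>M$ at every proper point.

Suppose that a proper point minimizes $R$ on $\cK$. It is then a local minimizer in $x$ for its shapes. After a reflection, Lemma~\ref{lem:ode}(iv) and Proposition~\ref{prop:three} give $\alpha_3<\alpha_2\le A$. We may therefore move a little shape from $\alpha_2$ to $\alpha_3$ and rescale, without leaving $\cK$. By \eqref{eq:transfer} and \eqref{eq:signs} this decreases $R$, a contradiction.

So the minimum on $\cK$ is attained only at points that are not proper. At such a point $S$ is a sum of two terms, with shapes $\alpha_j$ and $N-\alpha_j$ for $j=1$ or $j=3$. The smaller of these shapes is at most $A$. Hence $R\ge M$ there, by Propositions~\ref{prop:two} and~\ref{prop:mono}. This proves the claim.

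Now let $x\in\R^n$, with $\sigma=1$, minimize $R$ for the shapes $\gamma_i$. The nonzero vectors described in the theorem have $R=M$, so $R(x)\le M$. By Lemmas~\ref{lem:bothsigns} and~\ref{lem:ode}(iv), $x$ has both signs and at most three values. If it had three, the middle one would be taken once, by Lemma~\ref{lem:hess}. The merged configuration would then be a proper point of $\cK$, contrary to the claim.

Thus $x$ has two values, of opposite signs, with shapes $N-\beta$ and $\beta\le A$. Therefore
\[
M\ge R(x)\ge M_p(N-\beta,\beta)\ge M .
\]
Proposition~\ref{prop:mono} forces $\beta=A$, and Proposition~\ref{prop:two} determines the ratio of the two values. These two propositions also contain the assertions about $r_p$.
\end{proof}

\begin{remark}\label{rem:dominant}
The hypothesis $\max_i\gamma_i\le N/2$ was used only to bound the shape of the middle value. We do not know whether it can be dropped for $n\ge3$.
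\end{remark}

\section{The Centred Case}\label{sec:centred}

In this section $n=2m+1\ge3$, all $n$ shapes equal $\gamma$, and $\alpha=m\gamma$. The vectors $x^{(2)}$ and $x^{(3)}$ are those of \eqref{eq:candidates}.

\begin{theorem}\label{thm:centred}
Let $\gamma>0$ and $p>2$, with $(n,p)\ne(3,4)$, and let $Y_1,\dots,Y_n$ be independent gamma variables of shape $\gamma$. Up to order and sign, every minimizer of $\E|\sum x_iY_i|^p$ subject to $\sum x_i=0$ and $\sum x_i^2=1$ equals $x^{(2)}$ or $x^{(3)}$. Moreover:
\begin{enumerate}
\item[(i)] if $p<n+1$, the only minimizer is $x^{(2)}$;
\item[(ii)] if $\gamma=1$ and $p\ge3n$, the only minimizer is $x^{(3)}$.
\end{enumerate}
\end{theorem}

In the excluded case the moment is constant, since the constraints force $\sum x_i^4=1/2$.

\begin{corollary}\label{cor:jump}
For odd $n\ge5$ there is an integer $k_n$, with $n+1\le2k_n\le3n+1$, such that
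\[
\min\Big\{h_{2k}(x):\ \sum x_i=0,\ \sum x_i^2=1\Big\}=
\begin{cases}
h_{2k}(x^{(2)}), & 2\le k<k_n,\\[2pt]
h_{2k}(x^{(3)})=\binom{m+k-1}{k}(2m)^{-k}, & k\ge k_n .
\end{cases}
\]
For $k\ge2$, $k\ne k_n$, the minimizer is unique up to order and sign.
\end{corollary}

For example, $k_5=4$. Indeed, for $n=5$ we have $h_6(x^{(2)})=1675/30^3<1/16=h_6(x^{(3)})$, whereas $h_8(x^{(2)})=16785/30^4>5/256=h_8(x^{(3)})$.

\subsection{Characterization of Extrema}

\begin{proposition}\label{prop:reduce}
Up to order, sign and scaling, every minimizer in Theorem~\ref{thm:centred} has the form $((-b)^{[m]},c,a^{[m]})$, where
\begin{equation}\label{eq:curve}
a=1-\varepsilon,\qquad b=1+\varepsilon,\qquad c=(n-1)\varepsilon,\qquad 0\le\varepsilon\le1/n .
\end{equation}
The endpoints $\varepsilon=0$ and $\varepsilon=1/n$ correspond to $x^{(3)}$ and $x^{(2)}$.
\end{proposition}

\begin{proof}
Let $M^0=M_p^0(\alpha+\gamma,\alpha)=R(x^{(2)})$. By Proposition~\ref{prop:mono}, every other zero-sum vector with two values has $R>M^0$.

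Let $\cK'$ be the compact set of all $x_1\le x_2\le x_3$ and shapes with sum $n\gamma$ such that
\[
\sigma=1,\qquad\mu=0,\qquad\alpha_1\ge\alpha+\gamma,\qquad\alpha_2\ge0,\qquad\alpha_3\ge\gamma .
\]
Define proper points as before. A proper minimizer of $R$ on $\cK'$ would be stationary. Moving a little shape from $\alpha_2$ to $\alpha_1$, adjusting $x_1$ to keep $\mu=0$, and rescaling would decrease $R$ within $\cK'$, by \eqref{eq:transfer} and \eqref{eq:signs}. So no minimizer on $\cK'$ is proper. A point that is not proper has two values, one of them of shape at least $\alpha+\gamma$, and hence $R\ge M^0$ there. Consequently $R>M^0$ at all proper points of $\cK'$.

Now consider a minimizer with three values. Its middle value is taken once, by Lemma~\ref{lem:hess}. If an extreme value were taken at least $m+1$ times, then after reflection, merging and rescaling we would have a proper point of $\cK'$, which is impossible. So the multiplicities are $m,1,m$. Reflect so that $c\ge0$ and scale so that $a+b=2$. The conditions $c=m(b-a)$ and $c<a$ then give \eqref{eq:curve}.
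\end{proof}

We must exclude $0<\varepsilon<1/n$. In this range put
\[
\tau_*=\frac{n\varepsilon(1-\varepsilon^2)}{1+n\varepsilon^2},\qquad
q_*=2+(n-3)\frac{1+n\varepsilon^2}{1-n^2\varepsilon^2}\ \ge\ n-1 .
\]
Direct computation gives
\begin{equation}\label{eq:taustar}
a-\tau_*=\frac{a(1-n\varepsilon)}{1+n\varepsilon^2},\qquad
b+\tau_*=\frac{b(1+n\varepsilon)}{1+n\varepsilon^2},\qquad
\tau_*-c=\frac{\varepsilon(1-n^2\varepsilon^2)}{1+n\varepsilon^2}.
\end{equation}
In particular $c<\tau_*<a$.

Consider the merged configuration $(x_1,x_2,x_3)=(-b,c,a)$, with shapes $(\alpha_1,\alpha_2,\alpha_3)=(\alpha,\gamma,\alpha)$. If it is stationary, then for the zero-sum vector $V=(1-n\varepsilon,-2,1+n\varepsilon)$ we have
\begin{align}
\alpha Q(V)&=(1-n\varepsilon)^2\Big(1+\frac\tau b\Big)+4m\Big(1-\frac\tau c\Big)+(1+n\varepsilon)^2\Big(1-\frac\tau a\Big)\notag\\
&=2n(1+n\varepsilon^2)-\frac{2\tau(1+n\varepsilon^2)^2}{\varepsilon(1-\varepsilon^2)}
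=2n(1+n\varepsilon^2)\Big(1-\frac\tau{\tau_*}\Big).\label{eq:Qcurve}
\end{align}
So it suffices to prove that $\tau>\tau_*$. This will follow from \eqref{eq:J} when $q\le q_*$, and from \eqref{eq:I} when $q\ge q_*$.

\subsection{Two Integral Inequalities}

Here we regard $I$ and $J$ as functions of two free variables, with
\[
W(u)=|1+bu|^\alpha|1-cu|^\gamma|1-au|^\alpha .
\]
Both are strictly decreasing in their second variable.

\begin{lemma}\label{lem:J}
Let $0<\varepsilon<1/n$. If $n\ge5$, then $J(q_*,\tau_*)>0$. If $n=3$, then $q_*=2$ and $J(2,\tau_*)=I(2,\tau_*)=0$.
\end{lemma}

\begin{proof}
Write $q=q_*$, $u_*=1/\tau_*$ and $\Pi(u)=\prod_{i=1}^3(1-x_iu)$. Then
\begin{equation}\label{eq:K}
(W\Pi u^{q-2})'=Wu^{q-1}K,\qquad
K(u)=\frac{\Pi(u)}{u^2}\Big(q-2-\sum_{i=1}^3\frac{(\alpha_i+1)x_iu}{1-x_iu}\Big).
\end{equation}
In particular $\int_{1/a}^{1/c}Wu^{q-1}K\,du=0$. By \eqref{eq:taustar}, the bracket in \eqref{eq:K} at $u_*$ equals
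\[
q-2+\frac{1+n\varepsilon^2}{1-n^2\varepsilon^2}\big(2(\alpha+1)-(n-1)(\gamma+1)\big)=0 .
\]
Thus $K(u_*)=0$, while $K(1/a)=-(\alpha+1)(a+b)(a-c)<0$.

The function $u^2K(u)$ is a cubic polynomial. Since $\sum\alpha_ix_i=0$ and $x_1+x_2+x_3=(n-3)\varepsilon$,
\[
K(u)=\frac{q-2}{u^2}-\frac{(q-1)(n-3)\varepsilon}{u}+\text{an affine function of }u .
\]

Let $n\ge5$. Then $q\ge4$, and $(n-3)\varepsilon u<1$ on $[1/a,1/c]$. On this interval
\[
K''(u)=2u^{-4}\big(3(q-2)-(q-1)(n-3)\varepsilon u\big)>0 .
\]
Hence $K'(u_*)>0$, and $K(u)>K'(u_*)(u-u_*)$ for $u\ne u_*$. Integrating against $Wu^{q-1}$ gives $J(q_*,\tau_*)>0$.

If $n=3$, then $q=2$ and $K$ is affine, so it is a nonzero multiple of $1-\tau_*u$. By \eqref{eq:K}, $uW(u)(1-\tau_*u)$ is a constant multiple of $(W\Pi)'$. As $W\Pi$ vanishes at $-1/b$, $1/a$ and $1/c$, both integrals are zero.
\end{proof}

In the next lemma we also allow $\varepsilon=1/n$, in which case $\tau_*=c=a$.

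\begin{lemma}\label{lem:I}
We have $I(q,\tau_*)>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge5$, $0<\varepsilon<1/n$ and $q=q_*$;
\item[(ii)] $n\ge3$, $\varepsilon=1/n$, $\gamma=1$ and $p=q+2\ge3n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $q\ge n-1$. Put $\zeta=\tau_*+\varepsilon=(n+1)\varepsilon/(1+n\varepsilon^2)\le1$. The substitution $u=v/(1-\varepsilon v)$ maps $(-1,1)$ onto $(-1/b,1/a)$ and gives
\begin{gather*}
I(q,\tau_*)=\int_0^1v^{q-1}(1-v^2)^\alpha\big(\Lambda(v)-\Lambda(-v)\big)\,dv,\\
\Lambda(v)=(1-n\varepsilon v)^\gamma(1-\zeta v)(1-\varepsilon v)^{-(q+2+n\gamma)} .
\end{gather*}
The function $\Lambda(-v)$ decreases on $(0,1)$. Indeed, its logarithmic derivative is
\[
\frac{n\gamma\varepsilon}{1+n\varepsilon v}+\frac\zeta{1+\zeta v}-\frac{(q+2+n\gamma)\varepsilon}{1+\varepsilon v},
\]
and $\varepsilon\le\zeta\le(q+2)\varepsilon$. Let
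\[
L(v)=\tfrac12\log\frac{\Lambda(v)}{\Lambda(-v)}=(q+2+n\gamma)\artanh(\varepsilon v)-\artanh(\zeta v)-\gamma\artanh(n\varepsilon v).
\]
Since $e^y-1\ge y$, we have $\Lambda(v)-\Lambda(-v)\ge2L(v)\Lambda(-v)$.

Let $\xi$ have density proportional to $v^q(1-v^2)^\alpha$ on $(0,1)$. It suffices to find a decreasing function $\ell$ with
\[
L(v)\ge v\ell(v)\qquad\text{and}\qquad\E\ell(\xi)>0.
\]
Indeed, $I(q,\tau_*)$ is then at least a positive multiple of $\E[\ell(\xi)\Lambda(-\xi)]$. By Chebyshev's inequality for two decreasing functions, this is at least $\E\ell(\xi)\,\E\Lambda(-\xi)>0$. The variable $\xi^2$ has a beta distribution, so
\begin{equation}\label{eq:beta}
\E\xi^2=\frac{q+1}{q+3+2\alpha},\qquad\E\frac{\xi^2}{1-\xi^2}=\frac{q+1}{2\alpha}.
\end{equation}

(i) The addition formula for $\tanh$ gives $\artanh(\zeta v)\le\artanh(\varepsilon v)+\artanh(n\varepsilon v)$. Hence
\[
L(v)\ge(q+1-n)\varepsilon v-(\gamma+1)\big(\artanh(n\varepsilon v)-n\artanh(\varepsilon v)\big).
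\]
Put $\theta=n^2\varepsilon^2$. For $j\ge1$ we have $(n^{2j+1}-n)/(2j+1)\le(n^3-n)n^{2j-2}/3$. Comparing power series, we get
\[
\artanh(n\varepsilon v)-n\artanh(\varepsilon v)\le\frac{(n^3-n)\varepsilon^3v^3}{3(1-\theta v^2)} .
\]
Also $q_*+1-n=(n-3)n(n+1)\varepsilon^2/(1-\theta)$. We may therefore take
\[
\ell(v)=\frac{n(n+1)\varepsilon^3}{1-\theta}\Big(n-3-\frac{(\gamma+1)(n-1)}3\cdot\frac{(1-\theta)v^2}{1-\theta v^2}\Big).
\]

The number $v^2/(1-\theta v^2)$ is the harmonic mean of $v^2$ and $v^2/(1-v^2)$ with weights $1-\theta$ and $\theta$. The harmonic mean is concave, so Jensen's inequality and \eqref{eq:beta} give
\[
\E\frac{(1-\theta)\xi^2}{1-\theta\xi^2}\le\frac{(1-\theta)(q+1)}{(1-\theta)(q+3)+2\alpha}\le\frac n{n+(n-1)\gamma}<\frac n{(\gamma+1)(n-1)} .
\]
In the middle step we used $(1-\theta)(q_*+1)=n-2\theta-3\theta/n\le n$. Since $n-3-n/3>0$ for $n\ge5$, we conclude that $\E\ell(\xi)>0$.

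(ii) Now $L(v)=(p+n)\artanh(v/n)-2\artanh v$. The power series of $\artanh$ gives
\[
\frac{\artanh v}v\le\frac{17}{15}+\frac{v^2}{5(1-v^2)},
\]
so we may take $\ell(v)=\frac pn-\frac{19}{15}-\frac{2v^2}{5(1-v^2)}$. By \eqref{eq:beta},
\[
\E\ell(\xi)=\frac pn-\frac{19}{15}-\frac{2(p-1)}{5(n-1)} .
\]
This increases with $p$, and at $p=3n$ it is at least $\frac{26}{15}-\frac85>0$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:centred}]
Suppose that a minimizer has the form \eqref{eq:curve} with $0<\varepsilon<1/n$. It is stationary, so $I(q,\tau)=J(q,\tau)=0$. By Lemmas~\ref{lem:J} and~\ref{lem:I}, the numbers $I(q_*,\tau_*)$ and $J(q_*,\tau_*)$ are positive if $n\ge5$. If $n=3$ they vanish, but then $q\ne q_*$. We pass from $q_*$ to $q$ by the standard single-crossing argument (see, for instance, \cite[Section 2.2]{MRTT}).

Let $q\le q_*$. The product $(1-\tau_*u)\big((\tau_*u)^{q-q_*}-1\big)$ is nonnegative, and it is positive almost everywhere if $q<q_*$. Hence $\tau_*^{q-q_*}J(q,\tau_*)\ge J(q_*,\tau_*)$, strictly if $q<q_*$. It follows that $J(q,\tau_*)>0$, and so $\tau>\tau_*$.

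Let $q\ge q_*$. Write $I(q,\tau_*)=\int_0^{1/a}u^{q-1}\omega(u)\,du$, where
\[
\omega(u)=W(u)(1-\tau_*u)-W(-u)(1+\tau_*u)\mathbf 1_{\{u<1/b\}} .
\]
This function is positive on $[1/b,1/a)$. On $(0,1/b)$ it has the sign of
\[
\tfrac12\log\frac{W(u)(1-\tau_*u)}{W(-u)(1+\tau_*u)}=\sum_{j\text{ odd}}\frac{s_j}j\,u^j,\qquad s_j=\alpha b^j-\alpha a^j-\gamma c^j-\tau_*^j .
\]
Here $s_1=-\tau_*<0$, and $s_j/b^j$ increases to $\alpha$. Let $j_0$ be the first odd index with $s_{j_0}>0$. The series divided by $u^{j_0}$ increases strictly from $-\infty$ to $+\infty$ on $(0,1/b)$. Thus $\omega$ changes sign exactly once, from negative to positive, say at $u_0$. Therefore $u_0^{q_*-q}I(q,\tau_*)\ge I(q_*,\tau_*)$, strictly if $q>q_*$. It follows that $I(q,\tau_*)>0$, and again $\tau>\tau_*$.

In both cases \eqref{eq:Qcurve} is negative, contradicting Lemma~\ref{lem:hess}. By Proposition~\ref{prop:reduce}, only $x^{(2)}$ and $x^{(3)}$ remain.

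Suppose that $x^{(3)}$ is a minimizer. Then $\tau=0$, and Lemmas~\ref{lem:ode}(i) and~\ref{lem:hess} give
\[
0\le Q(1,-2,1)=\frac2\alpha-\frac{4(1+1/\gamma)}{q+2\alpha}=\frac{2(q-2m)}{\alpha(q+2\alpha)} .
\]
So $p\ge n+1$, which proves (i).

Suppose that $x^{(2)}$ is a minimizer, scaled as in \eqref{eq:curve} with $\varepsilon=1/n$. The value $a$ is taken $m+1\ge2$ times, so $\psi'(a)\ge0$ by Lemma~\ref{lem:hess}. By Lemma~\ref{lem:ode}(i) this means that $\tau\le a=\tau_*$. Hence $I(q,\tau_*)\le I(q,\tau)=0$. For $\gamma=1$ and $p\ge3n$ this contradicts Lemma~\ref{lem:I}(ii), which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jump}]
Let $T_k=h_{2k}(x^{(2)})/h_{2k}(x^{(3)})$. By Theorem~\ref{thm:centred}, $T_k<1$ for $4\le2k<n+1$ and $T_k>1$ for $2k\ge3n$. Let $k_n$ be the least $k\ge2$ with $T_k\ge1$. Then $n+1\le2k_n\le3n+1$, and it suffices to show that $T_k$ increases strictly for $k\ge k_n$.

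Put $C=m(m+1)$ and $y=((m+1)^{[m]},(-m)^{[m+1]})$, so that $|y|^2=nC$. Write $H_j=h_j(y)$. The generating function $H(z)=(1-(m+1)z)^{-m}(1+mz)^{-m-1}$ satisfies $(1-z-Cz^2)H'=nCzH$. Hence
\begin{equation}\label{eq:rec}
(j+1)H_{j+1}=jH_j+C(j+n-1)H_{j-1},\qquad H_0=1,\quad H_1=0 .
\end{equation}
In particular $H_j>0$ for $j\ge2$. For $j\ge3$ set $\eta_j=jH_j/((j-1)H_{j-1})$. Then
\[
\eta_{j+1}=1+\frac{C(j+n-1)}{(j-1)\eta_j}.
\]

The generating function $(1-z^2/(2m))^{-m}$ gives the stated value of $h_{2k}(x^{(3)})$. Together with \eqref{eq:rec}, this yields
\[
\frac{T_{k+1}}{T_k}=\frac{2k\eta_{2k+1}+C(2k+n)}{2k\eta_*+C(2k+n)},\qquad \eta_*=\frac C{n-1}=\frac{n+1}4 .
\]
If $j\ge n$ and $\eta_j\ge\eta_*$, then $\eta_{j+1}\le n(j+n-2)/(j-1)$. Consequently
\[
\eta_{j+2}\ge1+\eta_*\,\frac{n-1}n\cdot\frac{(j+n)(j-1)}{j(j+n-2)}\ge1+\eta_*\,\frac{n-1}n>\eta_* .
\]
Since $T_{k_n}>T_{k_n-1}$, we have $\eta_j>\eta_*$ for $j=2k_n-1\ge n$. By induction the same holds for all larger odd $j$. Thus $T_{k+1}>T_k$ for all $k\ge k_n$.
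\end{proof}

\begin{remark}\label{rem:real}
For every real $p>2$, Theorem~\ref{thm:centred} identifies the minimum as the smaller of the moments at $x^{(2)}$ and $x^{(3)}$. We have proved that these two moments cross only once for $\gamma=1$ and $p$ running through the even integers. We have not proved this for real $p$.
\end{remark}

\end{document}
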